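\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\proof}{\smallskip\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$}

\title{On Elek's theorem on analytic zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} Elek proved that the classical and the analytic zero
divisor conjectures are equivalent for finitely generated amenable groups.
This note derives his theorem from Bessel's inequality and a single F\o lner
set, without von Neumann dimension.

\section{Introduction}
For a discrete group $G$ with unit $e$, write $\bC G$ for the complex group
algebra and $L^2(G)$ for the space of square summable complex functions on $G$.
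The algebra acts on this space by convolution from both sides. The zero divisor
conjecture and its analytic strengthening, due to Linnell \cite{Lin}, read as
follows.
\begin{conjecture}
If $G$ is torsion free, then left multiplication by any nonzero element of
$\bC G$ is injective on $\bC G$.
\end{conjecture}
\begin{conjecture}
If $G$ is torsion free, then left multiplication by any nonzero element of
$\bC G$ is injective on $L^2(G)$.
\end{conjecture}
Our aim is a simpler proof of the next theorem, by which the first conjecture
implies the second for amenable groups. Elek \cite{El} proved it for finitely
generated groups, and it was noted in \cite[Theorem 2.1]{AS} that this
restriction can be removed.

\begin{theorem}[Elek]
Let $G$ be an amenable group and let $\alpha\in\bC G$. If $\alpha\beta=0$ for
some nonzero $\beta\in L^2(G)$, then $\alpha\gamma=0$ for some nonzero
$\gamma\in\bC G$.
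\end{theorem}

The shortest earlier proofs known to us are of two kinds. Elek, building on
\cite{CG,DM,Eck}, proves an approximation formula for the von Neumann dimension
of the kernel of $\alpha$. He relies on the theorem that the von Neumann
dimensions of the kernel and the range add up to $1$. The second kind goes back
to Delyon and Souillard \cite{DS} and appears, in more general settings, in
\cite{LV,GP,Vep}. It avoids that theorem, but uses the invariance and
faithfulness of the von Neumann trace to show that the kernel has many
independent restrictions to a F\o lner set. One then finds a restriction that
vanishes near the boundary and checks that its extension by zero is still a
solution.

Both kinds work with the orthogonal projection onto the whole $L^2$-kernel. The
proof below needs neither this projection nor a cut-off at the boundary, and it
does not even use the completeness of $L^2(G)$. The point is that the range of
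$\alpha^*\alpha$ is orthogonal to the right translates of the given $\beta$, and
that one translate for each point of $G$ is enough to bound dimensions.

\section{Translates, adjoints and F\o lner sets}
Let $1_g$ be the indicator function of $g\in G$. For $\alpha\in\bC G$ and
$\xi\in L^2(G)$ our conventions are
$$
(\alpha\xi)(x)=\sum_{s\in G}\alpha(s)\xi(s^{-1}x),\qquad
(\xi g)(x)=\xi(xg^{-1}),\qquad
\alpha^*(x)=\overline{\alpha(x^{-1})}.
$$
The following rules are immediate from these formulas.
\begin{enumerate}
\item $\|\xi g\|=\|\xi\|$, \ $(\xi g)(g)=\xi(e)$ \ and \
$\alpha(\xi g)=(\alpha\xi)g$.
\item $\langle\alpha^*\xi,\eta\rangle=\langle\xi,\alpha\eta\rangle$ for all
$\eta\in L^2(G)$.
\item $\supp(\alpha\xi)\subseteq(\supp\alpha)(\supp\xi)$.
\end{enumerate}
We use F\o lner's definition of amenability: for every finite $S\subseteq G$ and
every $0<c\leq1$ there is a finite $F\subseteq G$ with
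$(1-c)|SF|<|F|$.\footnote{The definition in \cite{El}, by an exhaustion
$({\cal F}_k)$ with $|\partial_r{\cal F}_k|/|{\cal F}_k|\to0$ for each $r$,
gives this at once. Let $r$ bound the word lengths in $S$ and put
$F={\cal F}_k\setminus\partial_r{\cal F}_k$. Then $SF\subseteq{\cal F}_k$, and
$|F|>(1-c)|{\cal F}_k|$ for large $k$.}

\section{An estimate for the linear dimension}
As in \cite{CG,Eck,El}, we compute a dimension by adding up contributions from
the points of a finite set. The resulting estimate takes the place of the bound
on the range in \cite[Section 3]{El}.

\begin{proposition}
Let $\beta\in L^2(G)$ be a unit vector and let $A\subseteq G$ be finite. If $U$
is a linear space of functions supported on $A$, and $U$ is orthogonal to
$\beta g$ for every $g\in A$, then
$$
\dim_{\bC}U\leq\bigl(1-|\beta(e)|^2\bigr)\,|A|.
$$
\end{proposition}
\proof
Let $u_1,\dots,u_n$ be an orthonormal basis of $U$. For each fixed $g\in A$ the
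vectors $u_1,\dots,u_n,\beta g$ are orthonormal, so Bessel's inequality for the
vector $1_g$ gives
$$
|u_1(g)|^2+\dots+|u_n(g)|^2+|\beta(e)|^2\leq1.
$$
Summing over $g\in A$, we get $n+|\beta(e)|^2|A|\leq|A|$.\qed

\section{The proof of the Theorem}
After translating $\beta$ on the right and rescaling it, we may assume that
$\|\beta\|=1$ and $c=|\beta(e)|^2>0$. Put $S=\supp(\alpha^*\alpha)$ and choose a
finite set $F$ with $(1-c)|SF|<|F|$. The elements of
$$
U=\{\alpha^*\alpha\gamma\mid\gamma\in\bC G,\ \supp\gamma\subseteq F\}
$$
are supported on $SF$. They are orthogonal to every $\beta g$, because
$$
\langle\alpha^*\alpha\gamma,\beta g\rangle
=\langle\alpha\gamma,(\alpha\beta)g\rangle=0.
$$
The Proposition now gives $\dim_{\bC}U\leq(1-c)|SF|<|F|$. Hence
$\alpha^*\alpha\gamma=0$ for some nonzero $\gamma$ supported on $F$, and then
$\|\alpha\gamma\|^2=\langle\alpha^*\alpha\gamma,\gamma\rangle=0$.\qed

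\end{document}
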